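# Sharp stabilization and tracking for the heat equation actuated by nanoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Rodrigues and Sini stabilize the heat equation with sufficiently many Dirac actuators, and realize prescribed Dirac inputs approximately, on finite time intervals, by heated nanoparticles. We strengthen both theorems. We stabilize the particle model itself, uniformly in the conductivity contrast, at a rate of order $M^{2/3}$ with $M$ particles. No $M$ actuators achieve a higher order with bounded overshoot. We show that the realization error for particles of size $\delta$ has the sharp order $\delta^{1/2}$, uniformly in time. Finally, in the whole space, sampled on/off heating tracks time-dependent profiles for all time with the optimal error $M^{-2/3}$.

## 1. Setting and previous results

### The model

Normalize the background heat capacity and conductivity to $1$. The particles lie in balls $b_j=B(z_j,\delta)\subset\mathbb R^3$, $1\le j\le M$. We assume $\delta\le1$ and $r_{ij}:=|z_i-z_j|\ge40\delta$ for $i\ne j$, and write $kb_j=B(z_j,k\delta)$. The temperature solves
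$$c\,\partial_ty+\mathcal Ly=q,\qquad \mathcal L=-\nabla\cdot\gamma\nabla,\qquad y(0)=\theta. \tag{1}$$
The source $q(t)$ is supported in $\bigcup b_j$. The coefficients $c,\gamma$ are bounded and measurable, with
$$c=\gamma=1\ \text{ outside }\textstyle\bigcup b_j,\qquad \Lambda^{-1}\le c\le\Lambda,\qquad\gamma\ge\Lambda^{-1}.$$
No constant below depends on $\sup\gamma$ or on the shapes of the particles.

Let $u_j(t)=\int_{b_j}q(t)$ be the power absorbed by particle $j$. The *ideal model* is
$$\partial_ty^0-\Delta y^0=\sum_ju_j\delta_{z_j},\qquad y^0(0)=\theta. \tag{2}$$

As in [MRS], illumination produces $q=\sum_kp_k(t)q_k(x)$. Here $p_k$ is the intensity of pattern $k$, and $0\le q_k\in L^1$ is its absorption profile. Put $\mathsf L_{jk}=\int_{b_j}q_k$. Full row rank of $\mathsf L$ is our version of the nondegeneracy assumption of [MRS], which is stated there for the leading-order coefficients.

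Under this assumption, the signed intensities $p=\mathsf L^\dagger u$ give a source $q=\mathcal Bu$ with
$$(\mathcal Bu)(b_j)=u_j,\qquad \sum_j|\mathcal Bu|(b_j)^2\le\beta^2|u|^2, \tag{3}$$
where $\beta=\|\mathsf L\|\|\mathsf L^\dagger\|$. In Theorem 1, $\mathcal B$ can be any linear map into measures on $\bigcup b_j$ satisfying (3). This includes the ideal model, with $c=\gamma=\beta=1$ and $\delta$ arbitrarily small.

Let $\Omega$ be a bounded connected Lipschitz domain containing the balls $4b_j$. A configuration is *quasi-uniform* if the balls $B(z_j,h)\subset\Omega$ are disjoint, the balls $B(z_j,Kh)$ cover $\Omega$, and $\delta\le h/20$. Then $M\asymp h^{-3}$. Unless indicated otherwise, constants depend only on $\Omega,K,\Lambda$.

### What was known

To my knowledge, the best previous results are the following.

**Stabilization.** Kunisch, Rodrigues and Walter [KRW, Theorem 3.1] introduced the feedback (5) below. For every $\mu>0$, sufficiently many Dirac actuators and a sufficiently large gain give contraction by $e^{-\mu t}$ in $H^1(\Omega)'$. They verify their actuator hypothesis on boxes and discuss convex polygons. Theorem 2.4 of [MRS] applies this to tracking, and its appendix verifies the hypothesis on suitably meshed $C^{1,1}$ domains, with a coercivity constant $\gtrsim M^{2/3}$. Neither paper gives the order of the necessary gain or a converse.

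**Realization.** Theorem 2.6 of [MRS] builds on the expansion of [CMS]. It bounds the $L^2(0,T;L^2(B_{\rm obs}))$ distance between the physical and ideal temperatures, for $B_{\rm obs}\Subset\Omega$, by
$$C_T\big(\eta_{\rm FL}\|u\|_{L^2}+M^{1/2}\delta^{3/2}\|\theta\|_{\mathcal Y_T}+\eta_{\Omega,T}\big). \tag{4}$$
The input is prescribed and lies in a finite-dimensional space of histories. Contrast scalings and small-gain conditions are required, and $\eta_{\rm FL}\to0$ is a hypothesis. The norm $\|\theta\|_{\mathcal Y_T}$ is the $H^2(0,T;W^{1,\infty})$ norm of $e^{t\Delta}\theta$ near the particles. The term $\eta_{\Omega,T}$ compares (2) in $\mathbb R^3$ with (2) in $\Omega$. Nonnegative intensities, physically available measurements and whole-space feedback are left open in [MRS, §8].

**Related work.** With unrestricted overshoot, few actuators can give any decay rate [BT]. The relation between rate and squared mesh size for interpolant feedbacks appears in [AT]. Contrast-uniform elliptic estimates for small inclusions appear in [NV]. Thermostat models with distributed devices are studied in [Th].

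## 2. New results

### Stabilization in an insulated body

Let $H=L^2(\Omega,c\,dx)$ and let $A=c^{-1}\mathcal L$ with Neumann conditions. Its eigenvalues are $0=\nu_1<\nu_2\le\cdots$. Set $\mathcal A=I+A$, $V=H^1(\Omega)$ and $\|z\|_{V'}=\|\mathcal A^{-1/2}z\|_H$.

Define $\mathcal B^*$ by $u\cdot\mathcal B^*w=\int w\,d(\mathcal Bu)$. For $y_r\in H$ and $u_r\in\mathbb R^M$, close the loop in (1) by
$$q=\mathcal Bu,\qquad u=u_r-\lambda\,\mathcal C(y-y_r),\qquad\mathcal C=\mathcal B^*\mathcal A^{-1}. \tag{5}$$
In the ideal model this is the feedback of [KRW, MRS].

**Theorem 1.**

(a) For every configuration and every $\lambda>0$, the closed loop is well posed in $V'$ and has a unique equilibrium $y_\infty\in H$. Its error semigroup has norm exactly $e^{-\mu_*t}$ in $V'$ for some $\mu_*>0$, and
$$\|y(t)-y_\infty\|_H^2\le(1+\mu_*^{-1})(\mu_*+t^{-1})e^{-2\mu_*t}\|\theta-y_\infty\|_{V'}^2.$$

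(b) If the configuration is quasi-uniform and $\beta^2\delta\le h$, then
$$\mu_*\gtrsim\min\{\lambda M,\ \sqrt{\lambda M},\ M^{2/3}\}.$$
In the ideal model, the reverse inequality holds for every configuration.

(c) Under the hypotheses of (b), let $\lambda\ge M^{1/3}$ and $u_r=0$. For every $y_r$ in the domain of the Neumann Laplacian,
$$\|y_\infty-y_r\|_{L^2}\lesssim M^{-2/3}\|\Delta y_r\|_{L^2}+\delta\|\nabla y_r\|_{L^2(\bigcup2b_j)}.$$

Thus a rate $\mu\ge1$ is achieved with $M\asymp\mu^{3/2}$ and $\lambda\asymp\mu^{1/2}$. The particles may occupy a fixed fraction of the volume. The next theorem shows that no other actuators or controls improve the order of $M$.

**Theorem 2.** Let $d_1,\dots,d_M\in D(A)'$, $X\in\{H,V'\}$, $\Gamma\ge1$ and $\mu>0$. Suppose every $z(0)\in X$ admits a control $u\in L^1_{\rm loc}([0,\infty);\mathbb R^M)$ such that
$$\dot z+Az=\sum_ju_jd_j,\qquad\|z(t)\|_X\le\Gamma e^{-\mu t}\|z(0)\|_X\quad(t\ge0).$$
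Then $\mu\le2e^3\nu_{kM+1}$, where $k=\lceil\log4\Gamma\rceil$. For a homogeneous medium, or for $M$ quasi-uniform particles, it follows that
$$M\log(4\Gamma)\gtrsim\mu^{3/2}.$$

### Realization in the whole space

Now pose (1) and (2) in $\mathbb R^3$. Put
$$\sigma=\max_j\sum_i\frac{\delta}{\delta+r_{ij}}.$$
For fixed centers, $\sigma\to1$ as $\delta\to0$. For quasi-uniform configurations, comparison with $h^{-3}\int_\Omega|x-z_j|^{-1}dx$ gives $\sigma\lesssim1+M\delta$.

**Theorem 3.** The constants here depend only on $\Lambda$.

(a) Let $r\in\{2,\infty\}$, $0<T\le\infty$ and $P_j=\|q\|_{L^r(0,T;L^1(b_j))}$. Then
$$\|y-y^0\|_{L^r(0,T;L^2(\mathbb R^3))}\lesssim\sigma^{3/2}\delta^{1/2}|P|+(\sigma M\delta^3)^{1/2}\,T^{1/r}\|\theta\|_\infty.$$
Here $T^{1/\infty}=1$, and the last term is absent when $\theta=0$.

(b) Let $q=0$, $\theta\in L^2$ and $T<\infty$. Let $N_T$ be the supremum of $|\nabla y^0|+|\partial_ty^0|$ on $(\bigcup2b_j)\times(0,T)$. Then
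$$\sup_{t\le T}\|y(t)-y^0(t)\|_{L^2(\mathbb R^3)}\lesssim\big(\sigma^{3/2}M^{1/2}\delta^{5/2}+T^{1/4}M\delta^3\big)N_T.$$

(c) The exponent $1/2$ is sharp. If $M=1$, $\theta=0$ and $q=|b_1|^{-1}\mathbf 1_{b_1}$, then $\|y(t)-y^0(t)\|_{L^2}\gtrsim\delta^{1/2}$ for all $t\ge\delta^2$.

To compare with (4), take any $u\in L^2(0,T;\mathbb R^M)$ and the memoryless illumination $p=\mathsf L^\dagger u$. By (3) and linearity,
$$\|y-y^0\|_{L^2(0,T;L^2(\mathbb R^3))}\le C\beta\sigma^{3/2}\delta^{1/2}\|u\|_{L^2}+C_T\big(\sigma^{3/2}M^{1/2}\delta^{5/2}+M\delta^3\big)\|\theta\|_{\mathcal Y_T}.$$
No projection of the input, contrast scaling or small-gain condition is needed. The first constant is independent of $T$, and the initial-data exponent improves from $3/2$ to $5/2$. The term $\eta_{\Omega,T}$ does not involve the particles and can be added unchanged if one wants the Neumann model. The next theorem avoids that model altogether.

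### Closed-loop tracking in the whole space

Let the configuration be quasi-uniform in $\Omega$. Put $\ell=Kh$ and $v_\ell=\frac43\pi\ell^3$, and let $Rw(x)$ be the mean of $w$ over $B(x,\ell)$.

Fix $U,W>0$ and $F_\pm\in[0,U]$. The target $\psi$ is bounded and continuous on $\mathbb R^3\times[0,\infty)$, and satisfies
$$\|\Delta\psi(t)\|_\infty\le U,\qquad -F_-\mathbf 1_\Omega\le f:=(\partial_t-\Delta)\psi\le F_+\mathbf 1_\Omega.$$
Assume that $\theta$ and $\psi(0)$ tend to zero at infinity, and that
$$\|\theta\|_\infty\le W,\qquad |u_j(t)|\le Uh^3,\qquad\|q(t)\|_{L^1(b_j)}\le Wh^3.$$

At the times $t_n=n\tau$ we measure $M$ local means of the physical temperature. With a tolerance $\eta\ge0$, we require on $[t_n,t_{n+1})$ only the *thermostat rule*
$$\begin{aligned}Ry(z_j,t_n)<\psi(z_j,t_n)-\eta&\ \Longrightarrow\ u_j\ge v_\ell F_+,\\ Ry(z_j,t_n)>\psi(z_j,t_n)+\eta&\ \Longrightarrow\ u_j\le-v_\ell F_-.\end{aligned} \tag{6}$$
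Such a closed loop is constructed one interval at a time.

**Theorem 4.**

(a) Put $\varepsilon=(\delta/M)^{1/2}+M\delta^2$ and $\mathcal E=U(M^{-2/3}+\tau)+\eta+W\varepsilon$. Every solution of (1) in $\mathbb R^3$ obeying these conditions satisfies
$$\sup_{t\ge0}\|y(t)-\psi(t)\|_{L^2(\Omega)}\lesssim\|\theta-\psi(0)\|_\infty+\mathcal E,\qquad\limsup_{t\to\infty}\|y(t)-\psi(t)\|_{L^2(\Omega)}\lesssim\mathcal E.$$

(b) Suppose $f\ge f_0>0$ on $Q\times(T,T+1)$ for a cube $Q\subset\Omega$. There is $c_Q>0$ such that, for any $M$ particles with $\delta\le c_QM^{-1/3}$ and any control,
$$\|y-\psi\|_{L^2(Q\times(T,T+1))}\ge c_Qf_0M^{-2/3}.$$

If $\delta\lesssim M^{-5/6}$, then $\varepsilon\lesssim M^{-2/3}$. For fixed $U,W$ and $\tau,\eta\lesssim M^{-2/3}$, the two parts then match. This covers the resonant regime of [MRS], where the Maxwell invertibility condition reads $\delta^{3-s}h^{-3}\lesssim1$ with $s>9/5$.

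With signed intensities, any profile that is smooth near $\overline{B_{\rm obs}}$, with bounds uniform in time, is admissible after a spatial cutoff.

When $F_-=0$, rule (6) is realized by switching each heater on or off, so the intensities are nonnegative. The condition $f\ge0$ is then necessary, because $(\partial_t-\Delta)y^0\ge0$ passes to distributional limits.

**Scope.** On/off operation assumes that the particles can be heated individually, up to the cross-talk allowed in Remark 8. Theorem 1 needs signed intensities, since heating cannot cool an insulated body, and its feedback uses the operator of the actual medium. Maxwell's equations enter only through the profiles $q_k$. I do not claim that the term $M\delta^2$ is sharp.

## 3. Estimates independent of the contrast

Choose $\chi_j\in C_c^\infty(2b_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $b_j$, and $|\nabla^k\chi_j|\lesssim\delta^{-k}$ for $k=1,2$. We use a standard device for small inclusions, the *flattening*
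$$\tilde v=v-\sum_j\chi_j\,(v-v(z_j)).$$
It equals $v(z_j)$ on $b_j$, so $\gamma\nabla\tilde v=\nabla\tilde v$.

Let $k_t(x,x')$ be the heat kernel of (1) in $\mathbb R^3$ with respect to $c\,dx$. It is symmetric and nonnegative, and $\int k_t(x,x')c(x')\,dx'\le1$. The solution is
$$y(x,t)=\int k_t(x,x')\,(c\theta)(x')\,dx'+\int_0^t\!\!\int k_{t-s}(x,x')\,q(x',s)\,dx'ds.$$

The form $\int\gamma|\nabla v|^2$ on $L^2(c\,dx)$ satisfies Nash's inequality
$$\|v\|_2^{10/3}\le C(\Lambda)\,\|v\|_1^{4/3}\int\gamma|\nabla v|^2.$$
By [CKS, Theorem 3.25], Nash's inequality implies Davies' off-diagonal bound, with a constant controlled by the Nash constant. Here this says that, for every compactly supported Lipschitz $\phi$,
$$k_t(x,x')\le Ct^{-3/2}\exp\big(-|\phi(x)-\phi(x')|+Ct\,\|\gamma|\nabla\phi|^2\|_\infty\big),\qquad C=C(\Lambda). \tag{7}$$

**Lemma 5.** For every ball $B_\rho$ of radius $\rho$ and all $i,j$,
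$$\int_0^\infty\sup_{x'}\|k_t(\cdot,x')\|_{L^2(B_\rho)}\,dt\lesssim\rho^{1/2}, \tag{8}$$
$$\int_0^\infty\sup_{x'\in b_i}\|k_t(\cdot,x')\|_{L^2(4b_j)}\,dt\lesssim\frac{\delta^{3/2}}{\delta+r_{ij}}. \tag{9}$$

*Proof.* By (7) with $\phi=0$ and the mass bound, the integrand in (8) is $\lesssim\min(t^{-3/4},\rho^{3/2}t^{-3/2})$. This gives (8), and also (9) for $i=j$.

For $i\ne j$, put $d(x)=(r_{ij}-|x-z_j|)_+$. Then $\gamma|\nabla\tilde d|^2=|\nabla\tilde d|^2\lesssim1$. Moreover $\tilde d=0$ on $b_i$ and $\tilde d\ge r_{ij}/2$ on $4b_j$. Taking $\phi=\alpha\tilde d$ in (7) and optimizing in $\alpha$ gives
$$k_t(x,x')\lesssim t^{-3/2}e^{-r_{ij}^2/(Ct)}\qquad(x\in4b_j,\ x'\in b_i).$$
The time integral of the right side is $\lesssim1/r_{ij}$. ∎

Functions in $D(A)$ are continuous inside $\Omega$ by the De Giorgi–Nash theorem. We need a quantitative version. Write $B_\rho=B(z_j,\rho)$, and let $w_\rho$ be the mean of $w$ on $B_\rho$.

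**Lemma 6.** Let $h\ge2\delta$, and suppose $B_h$ meets no $b_i$ with $i\ne j$. Let $w\in H^1(B_h)$ and $\mathcal Lw=g\in L^2(B_h)$. For $2\delta\le\rho\le h$,
$$\sup_{B_{\rho/2}}|w-w_\rho|\lesssim\rho^{1/2}\|g\|_{L^2(B_\rho)}+\rho^{-1/2}\|\nabla w\|_{L^2(B_\rho)}. \tag{10}$$
Moreover,
$$\|\nabla w\|_{L^2(2b_j)}\lesssim\delta\|g\|_{L^2(B_h)}+(\delta/h)^{3/2}\|\nabla w\|_{L^2(B_h)}. \tag{11}$$

*Proof.* Take a standard cutoff $\chi\in C_c^\infty(B_\rho)$ equal to $1$ on $B_{\rho/2}$. Since $\gamma=1$ wherever $\nabla\chi\ne0$,
$$\mathcal L\big(\chi(w-w_\rho)\big)=\chi g-2\nabla\chi\cdot\nabla w-(w-w_\rho)\Delta\chi=:F.$$
The Dirichlet heat kernel of $B_\rho$ is at most $k_t$, so (8) gives $\|\chi(w-w_\rho)\|_\infty\lesssim\rho^{1/2}\|F\|_2$. Poincaré's inequality yields (10).

For (11), let $v\in w+H_0^1(B_h)$ solve $-\Delta v=g$. Put
$$\zeta=\chi_j(v-v_{2\delta}),\qquad\phi=w-(v-\zeta)\in H_0^1(B_h).$$
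Since $v-\zeta$ is constant on $b_j$,
$$\int\gamma|\nabla\phi|^2=\int g\phi-\int\nabla(v-\zeta)\cdot\nabla\phi=\int\nabla\zeta\cdot\nabla\phi.$$
Hence $\|\nabla\phi\|_2\lesssim\|\nabla\zeta\|_2\lesssim\|\nabla v\|_{L^2(2b_j)}$, and so $\|\nabla w\|_{L^2(2b_j)}\lesssim\|\nabla v\|_{L^2(2b_j)}$.

Write $v=v'+v''$, with $v'$ harmonic and $v''\in H^2\cap H_0^1(B_h)$. Subharmonicity of $|\nabla v'|^2$ and Dirichlet's principle give
$$\|\nabla v'\|_{L^2(2b_j)}\le(2\delta/h)^{3/2}\|\nabla w\|_{L^2(B_h)}.$$
Hölder's inequality and the scale-invariant estimate $\|\nabla v''\|_6\lesssim\|g\|_2$ give $\|\nabla v''\|_{L^2(2b_j)}\lesssim\delta\|g\|_2$. ∎

## 4. Proof of Theorem 1

**(a)** By (10) with $\rho=2\delta$, the operator $\mathcal C$ is bounded on $H$. Define
$$\mathfrak a(z,z')=(z,z')_H-(z,z')_{V'}+\lambda\,\mathcal Cz\cdot\mathcal Cz'.$$
This is a closed, symmetric, nonnegative form on $V'$. Its domain $H$ is compactly embedded in $V'$. Testing the closed loop with $\mathcal A^{-1}z'$ gives
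$$\frac d{dt}(y,z')_{V'}+\mathfrak a(y,z')=(u_r+\lambda\mathcal Cy_r)\cdot\mathcal Cz'\qquad(z'\in H). \tag{12}$$
By Lions' theorem it has a unique solution in $L^2_{\rm loc}(H)\cap H^1_{\rm loc}(D(A)')$.

For $z=\mathcal Aw$,
$$\mathfrak a(z,z)=J(w):=\|Aw\|_H^2+(Aw,w)_H+\lambda|\mathcal B^*w|^2.$$
The lowest eigenvalue of the self-adjoint operator associated with $\mathfrak a$ is therefore
$$\mu_*=\min_{0\ne w\in D(A)}\frac{J(w)}{\|w\|_H^2+(Aw,w)_H}. \tag{13}$$
If $J(w)=0$, then $w$ is constant, and $\mathcal B^*1=(1,\dots,1)$ forces $w=0$. Thus $\mu_*>0$ and
$$\|z\|_H^2\le(1+\mu_*^{-1})\,\mathfrak a(z,z). \tag{14}$$
Lax–Milgram gives the unique equilibrium. The remaining claims follow from the spectral theorem, (14), and $\sup_{s\ge\mu_*}se^{-2st}\le(\mu_*+t^{-1})e^{-2\mu_*t}$.

**(b), lower bound.** For $w\in D(A)$, let $\bar w_j$ be its mean on $B(z_j,h)$, and put
$$S_j=h^{1/2}\|\mathcal Lw\|_{L^2(B(z_j,h))}+h^{-1/2}\|\nabla w\|_{L^2(B(z_j,h))}.$$
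Estimate (10) with $\rho=h$ gives $|w(z_j)-\bar w_j|\lesssim S_j$. Estimate (10) with $\rho=2\delta$, together with (11), gives $\operatorname{osc}_{b_j}w\lesssim(\delta/h)^{1/2}S_j$. By (3) and $\beta^2\delta\le h$,
$$|\mathcal B^*w-(\bar w_j)_j|^2\lesssim\sum_jS_j^2.$$

Extend $w$ to $\mathbb R^3$ with $\|\nabla w\|_{L^2(\mathbb R^3)}\lesssim\|\nabla w\|_{L^2(\Omega)}$. To do so, extend $w$ minus its mean and add the mean back. The balls $B(z_j,Kh)$ cover $\Omega$ and have bounded overlap. Poincaré's inequality on them gives
$$\|w\|_H^2\lesssim h^3\sum_j\bar w_j^2+h^2\|\nabla w\|_2^2\lesssim h^3|\mathcal B^*w|^2+h^2\|\nabla w\|_2^2+h^4\|Aw\|_H^2.$$
Since $\|\nabla w\|_2^2\lesssim(Aw,w)_H\le\|w\|_H\|Aw\|_H$, Young's inequality absorbs the middle term. With $\alpha=(\lambda M)^{-1}+M^{-4/3}$, we obtain
$$\|w\|_H^2\lesssim\alpha J(w),\qquad(Aw,w)_H\lesssim\sqrt\alpha\,J(w). \tag{15}$$
Thus $\mu_*\gtrsim(\alpha+\sqrt\alpha)^{-1}$, which is the claimed bound.

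**(b), upper bound.** In the ideal model we use three test functions in (13).

- The function $w=1$ gives $\mu_*\le\lambda M/|\Omega|$.
- If $\lambda M\ge1$, take $w=\chi e^{i\xi\cdot x}$, with a fixed real $0\ne\chi\in C_c^\infty(\Omega)$ and $|\xi|^4=\lambda M$. Complexification does not change (13). Hence $\mu_*\lesssim(|\xi|^4+\lambda M)/|\xi|^2\lesssim\sqrt{\lambda M}$.
- Some nonzero combination of the first $M+1$ eigenfunctions has $\mathcal B^*w=0$. It gives $\mu_*\le\nu_{M+1}$.

Finally, $\nu_n\lesssim n^{2/3}$ by min–max, applied to $n$ disjoint bumps of radius $\asymp n^{-1/3}$.

**(c)** Put $z=y_\infty-y_r=\mathcal Aw$. The stationary form of (12) gives $J(w)=-\int y_r\,\mathcal Lw$. Let
$$\zeta=\sum_j\chi_j\big(y_r-\operatorname{mean}_{2b_j}y_r\big).$$
Since $y_r-\zeta$ is constant on each $b_j$,
$$\int y_r\,\mathcal Lw=-\int w\,\Delta y_r+\int\zeta\,\mathcal Lw-\int\nabla\zeta\cdot\nabla w.$$
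By Poincaré's inequality and (11), the last two terms are bounded by
$$C\|\nabla y_r\|_{L^2(\bigcup2b_j)}\big(\delta\|Aw\|_H+(\delta/h)^{3/2}\|\nabla w\|_2\big).$$
Now $\alpha\lesssim h^4$, so (15) gives $\|w\|_H\lesssim h^2J(w)^{1/2}$ and $\|\nabla w\|_2\lesssim hJ(w)^{1/2}$. Therefore
$$J(w)^{1/2}\lesssim h^2\|\Delta y_r\|_2+\delta\|\nabla y_r\|_{L^2(\bigcup2b_j)}.$$
Since $\mu_*\gtrsim1$, (14) completes the proof. ∎

**Remark 7.** Theorem 1 contains [MRS, Theorem 2.4]. The actuator hypothesis there forces the fill distance $h$ to tend to zero, as one sees by testing with a bump in an empty ball. Discard the points within $h$ of $\partial\Omega$ and choose a maximal $2h$-separated subset of the rest. For small $h$, the interior cone condition makes this subset quasi-uniform with $K=K(\Omega)$. In the ideal model, restoring the other points can only increase (13), so $\mu_*\gtrsim h^{-2}$ for large $\lambda$. The integral bound in that theorem follows from (14) and the energy identity.

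## 5. Proof of Theorem 2

The argument is a quantitative form of the peaking phenomenon of finite-dimensional control [SK].

Put $\nu=\nu_{kM+1}>0$. By counting dimensions, there is a combination $\phi$ of the first $kM+1$ eigenfunctions with $\|\phi\|_{X'}=1$ and
$$\langle d_j,A^i\phi\rangle=0\qquad(1\le j\le M,\ 0\le i<k).$$
Choose $z(0)=\phi$ if $X=H$, and $z(0)=\mathcal A\phi$ if $X=V'$. Then $\|z(0)\|_X=1$ and $\langle e^{-tA}z(0),\phi\rangle\ge e^{-\nu t}$.

Set $\xi(t)=\langle z(t)-e^{-tA}z(0),\phi\rangle$. By the choice of $\phi$, the control does not appear in the first $k$ derivatives:
$$\xi^{(i)}(t)=\langle z(t)-e^{-tA}z(0),(-A)^i\phi\rangle\qquad(0\le i\le k).$$
These vanish at $t=0$, and $|\xi^{(k)}|\le2\Gamma\nu^k$. At $t=k/(e^3\nu)$, Taylor's formula gives
$$|\xi(t)|\le2\Gamma(e\nu t/k)^k=2\Gamma e^{-2k}\le\tfrac12e^{-k}.$$
Consequently
$$\Gamma e^{-\mu t}\ge\langle z(t),\phi\rangle\ge e^{-\nu t}-\tfrac12e^{-k}\ge\tfrac12e^{-k}.$$
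Hence $\mu t\le k+\log2\Gamma\le2k$, that is, $\mu\le2e^3\nu$.

It remains to show $\nu_n\lesssim n^{2/3}$ for $n\ge M$. The homogeneous case was noted above. In the quasi-uniform case, each $B(z_j,h)\setminus b_j$ contains $\lceil n/M\rceil$ disjoint balls of radius $\asymp n^{-1/3}$. On these $c=\gamma=1$, so the same min–max argument applies. ∎

## 6. Proof of Theorem 3

**(a)** This part uses only $r_{ij}\ge20\delta$. Put
$$\Theta_j=\sum_i\frac{P_i}{\delta+r_{ij}}+T^{1/r}\|\theta\|_\infty.$$

*Near the particles.* Estimate (9), Young's inequality in time and the maximum principle give
$$\|y\|_{L^r(0,T;L^2(4b_j))}+\|y^0\|_{L^r(0,T;L^2(4b_j))}\lesssim\delta^{3/2}\Theta_j. \tag{16}$$
For $y^0$ we apply (9) with $c=\gamma=1$.

*Away from the particles.* Let $O=\mathbb R^3\setminus\bigcup\overline{4b_j}$. Fix $t$ and $g\in C_c^\infty(O)$, and put $v(s)=e^{(t-s)\Delta}g$. Then
$$\tilde v(t)=g,\qquad\mathcal L\tilde v=-\Delta\tilde v,\qquad\int q\,\tilde v=\sum_ju_jv(z_j).$$
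Test (1) with $\tilde v$ and (2) with $v$. The source terms cancel exactly, leaving
$$\int(y-y^0)(t)\,g=\int\theta\,\big(c\tilde v(0)-v(0)\big)+\int_0^t\!\!\int y\,\big(c\,\partial_s\tilde v+\Delta\tilde v\big). \tag{17}$$
For square-integrable data this is the weak formulation. It extends to integrable $q$ and bounded $\theta$ by approximation in the kernel formula.

Both integrands on the right vanish outside $\bigcup2b_j$. On $2b_j$ we have
$$|c\,\partial_s\tilde v+\Delta\tilde v|\lesssim\sup_{2b_j}\big(\delta^{-1}|\nabla v|+|\Delta v|\big),\qquad|c\tilde v-v|\lesssim\sup_{2b_j}|v|.$$
The Gaussian kernel $\Phi_s$ satisfies $|\nabla^m\Phi_s(x)|\lesssim(|x|^2+s)^{-(3+m)/2}$ for $m\le2$. Also $|x-x'|\ge|x-z_j|/2\ge2\delta$ for $x\in O$ and $x'\in2b_j$. Since $g$ is arbitrary, (17) implies, for almost every $x\in O$,
$$|(y-y^0)(x,t)|\lesssim\sum_j\left(\frac{\delta^2\|\theta\|_\infty}{|x-z_j|^2}+\frac1\delta\int_0^t\frac{\|y(s)\|_{L^1(2b_j)}}{(|x-z_j|^2+t-s)^2}\,ds\right).$$
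By (16), $\|y\|_{L^r(0,T;L^1(2b_j))}\lesssim\delta^3\Theta_j$. Young's inequality now gives
$$\|(y-y^0)(x,\cdot)\|_{L^r(0,T)}\lesssim\delta^2\sum_j\frac{\Theta_j}{|x-z_j|^2}\qquad(x\in O). \tag{18}$$
When $r=\infty$, the derivations of (16) and (18) apply at every fixed time.

*Summation.* We have
$$\int_O|x-z_i|^{-2}|x-z_j|^{-2}dx\lesssim(\delta+r_{ij})^{-1}.$$
For $i=j$ this is direct. For $i\neq j$, the integral over $\mathbb R^3$ equals $C/r_{ij}$ by scaling.

By Schur's test, the matrix $\big((\delta+r_{ij})^{-1}\big)$ has norm at most $\sigma/\delta$. Combining (16), (18) and Minkowski's inequality yields
$$\|y-y^0\|_{L^r(0,T;L^2(\mathbb R^3))}\lesssim\sigma^{1/2}\delta^{3/2}|\Theta|. \tag{19}$$
Finally, $|\Theta|\le(\sigma/\delta)|P|+M^{1/2}T^{1/r}\|\theta\|_\infty$.

**(b)** Let $v=y^0=e^{t\Delta}\theta$. Its flattening solves (1) with the source
$$q'=(c\,\partial_t\tilde v-\partial_tv)-\Delta(\tilde v-v).$$
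This source is supported in $\bigcup2b_j$, and $|q'|\lesssim N_T/\delta$. The Laplacian term has integral zero on each ball. Hence
$$\|q'(t)\|_{L^1(2b_j)}\lesssim\delta^2N_T,\qquad\Big|\int_{2b_j}q'(t)\Big|\lesssim\delta^3N_T.$$

Let $y'$ solve (1) with source $q'$ and zero initial value. Apply (a) with $r=\infty$ and with $2\delta$ in place of $\delta$. It shows that $y'$ is within $C\sigma^{3/2}M^{1/2}\delta^{5/2}N_T$ of a point-source solution whose inputs are $O(\delta^3N_T)$. Since $\|\Phi_s\|_2=Cs^{-3/4}$, that solution has $L^2$ norm $\lesssim T^{1/4}M\delta^3N_T$.

Also $\|\tilde v(t)-v(t)\|_2\lesssim M^{1/2}\delta^{5/2}N_T$ for $0\le t\le T$. The function $\tilde v-y-y'$ is the free evolution under (1) of $\tilde v(0)-\theta$, so it obeys the same bound. The triangle inequality gives (b).

**(c)** By (7) and the mass bound,
$$y\lesssim\int_0^\infty\min(\delta^{-3},s^{-3/2})\,ds\lesssim\delta^{-1}.$$
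For $|x-z_1|\le\delta$ and $t\ge\delta^2$, we have $y^0(x,t)=\int_0^t\Phi_s(x-z_1)\,ds\gtrsim|x-z_1|^{-1}$. Thus $y^0-y\ge\delta^{-1}$ on a ball of radius $\asymp\delta$. ∎

## 7. Proof of Theorem 4

**(a)** Let $y^0$ solve (2) with the powers $u_j$ actually produced by the physical closed loop.

*Step 1: the particles act as a small measurement error.* Use Section 6 with $r=T=\infty$. Since $P_j\le Wh^3$ and $\sigma\lesssim1+M\delta$,
$$\Theta_*:=\max_j\Theta_j\lesssim W\big(1+(M\delta)^{-1}\big).$$
By (19),
$$\sup_t\|y(t)-y^0(t)\|_2\lesssim W(\delta/M)^{1/2}(1+M\delta)^{3/2}\lesssim W\varepsilon. \tag{20}$$

The mean of $|x-z_j|^{-2}$ over $B(z_i,\ell)$ is $\lesssim(h+r_{ij})^{-2}$, and
$$\sum_j(h+r_{ij})^{-2}\lesssim h^{-3}\int_\Omega|x-z_i|^{-2}dx\lesssim M.$$
Only boundedly many balls $4b_j$ meet $B(z_i,\ell)$. Therefore (16) and (18) give
$$|R(y-y^0)(z_i,t)|\lesssim M\delta^2\Theta_*\lesssim W(M\delta^2+\delta)\lesssim W\varepsilon.$$
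Here $\delta\le\varepsilon$, as one checks separately for $M\delta\le1$ and $M\delta\ge1$. Thus (6) holds with $y^0$ in place of $y$ and with the tolerance $\eta'=\eta+CW\varepsilon$.

*Step 2: a maximum principle for the averaged error.* The function $E=Ry^0-\psi$ solves
$$(\partial_t-\Delta)E=G:=v_\ell^{-1}\sum_ju_j\mathbf 1_{B(z_j,\ell)}-f.$$
We have $|G|\lesssim U$, and $G(t)$ is supported in a fixed compact set. The heat flow of a bounded, compactly supported function in $\mathbb R^3$ is $O(\min(1,t^{-3/2}))$, which is integrable in time. By Duhamel's formula, $E$ is therefore bounded and continuous, and each $E(t)$ vanishes at infinity.

Put $m_T=\sup_{t\ge T}\|E(t)\|_\infty$ and $s_0=N(\ell^2+\tau)$, where $N\ge2$. Suppose $t\ge T+s_0$, $|x-x'|\le\ell$ and $t-\tau\le t'\le t$. Duhamel's formula from time $t-s_0$ gives
$$|E(x,t)-E(x',t')|\le C\big(\ell s_0^{-1/2}+\tau s_0^{-1}\big)m_T+C_1s_0U\le\tfrac12m_T+C_1s_0U, \tag{21}$$
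once $N$ is a large absolute constant.

Set $a=\frac12m_T+C_1s_0U+\eta'$. Let $t\ge T+s_0$ lie in $[t_n,t_{n+1})$, and suppose $E(x,t)>a$. By (21), every $j$ with $|x-z_j|<\ell$ satisfies $E(z_j,t_n)>\eta'$, and hence $u_j(t)\le-v_\ell F_-$. If $x\in\Omega$, there is at least one such $j$, and $-f\le F_-$. If $x\notin\Omega$, then $f=0$. In both cases $G(x,t)\le0$. Likewise, $E(x,t)<-a$ implies $G(x,t)\ge0$.

By Kato's inequality, $(|E|-a)_+$ is a bounded subsolution of the heat equation for $t>T+s_0$. So
$$(|E(t)|-a)_+\le e^{(t-T-s_0)\Delta}\,(|E(T+s_0)|-a)_+. \tag{22}$$

First take $T=0$. On $[0,s_0]$ we have $|E|\le a_0:=\|E(0)\|_\infty+Cs_0U$, so (22) gives $m_0\le\max(a,a_0)$. Absorbing $m_0/2$ gives $m_0\lesssim\|E(0)\|_\infty+\mathcal E$.

For any $T$, the right side of (22) is the heat flow of a compactly supported function, so it tends to zero uniformly. Hence $\limsup_t\|E(t)\|_\infty\le a$. Let $T\to\infty$ and absorb again.

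Put $e_0=\theta-\psi(0)$. The mean value formula gives
$$\|(I-R)\psi(t)\|_\infty\lesssim\ell^2\|\Delta\psi(t)\|_\infty\lesssim Uh^2, \tag{23}$$
so $\|E(0)\|_\infty\le\|e_0\|_\infty+CUh^2$. We have proved
$$\sup_t\|E(t)\|_\infty\lesssim\|e_0\|_\infty+\mathcal E,\qquad\limsup_{t\to\infty}\|E(t)\|_\infty\lesssim\mathcal E. \tag{24}$$

*Step 3: removing the average.* The identity $I=(2I-R)R+(I-R)^2$ gives
$$y^0-\psi=(2I-R)E+(I-R)\psi+(I-R)^2y^0.$$
The first two terms are controlled by (24) and (23). In the third, the initial value contributes
$$\|(I-R)^2e^{t\Delta}\theta\|_\infty\le4\|e^{t\Delta}e_0\|_\infty+CUh^2.$$
The norm $\|e^{t\Delta}e_0\|_\infty$ is at most $\|e_0\|_\infty$. It tends to zero because $e_0$ vanishes at infinity.

For the source contribution, let $\omega=\sum_ju_j\delta_{z_j}$ with $|u_j|\le Uh^3$. For $s\le h^2$, separation of the centers gives
$$\|e^{s\Delta}\omega\|_2^2=\sum_{i,j}u_iu_j\Phi_{2s}(z_i-z_j)\lesssim U^2h^3s^{-3/2}.$$
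The Fourier symbol of $(I-R)^2$ is $O(\min(1,h^4|\xi|^4))$. For $s\ge h^2$, Plancherel's theorem therefore gives
$$\|(I-R)^2e^{s\Delta}\omega\|_2\lesssim h^4s^{-2}\|e^{(h^2/2)\Delta}\omega\|_2\lesssim Uh^4s^{-2}.$$
At every time, the source contribution thus has $L^2$ norm at most
$$CU\Big(\int_0^{h^2}h^{3/2}s^{-3/4}ds+\int_{h^2}^\infty h^4s^{-2}ds\Big)\lesssim Uh^2.$$
Together with (20), this proves (a).

**(b)** Constants here depend on $Q$. Divide $Q$ into $n^3$ equal open cubes, where $n=\lceil(16M)^{1/3}\rceil$. If $c_Q$ is small, their side is at least $2\delta$. Each $b_j$ then meets at most eight of them, so at least half meet no particle. On those cubes $(\partial_t-\Delta)y=0$.

Let $\phi\ge0$ be the sum of rescaled copies of a fixed bump, one in each such cube. Then $\int\phi\gtrsim1$, $\|\phi\|_2\lesssim1$ and $\|\Delta\phi\|_2\lesssim M^{2/3}$. For a fixed nonzero $0\le\chi\in C_c^\infty(0,1)$,
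$$f_0\lesssim\iint f\,\phi\,\chi(t-T)=\iint(y-\psi)\,(\partial_t+\Delta)\big[\phi\,\chi(t-T)\big]\lesssim M^{2/3}\|y-\psi\|_{L^2(Q\times(T,T+1))}.$$
This proves (b). ∎

The last argument is local, so it also shows that the order $M^{-2/3}$ in Theorem 1(c) is optimal.

**Remark 8 (cross-talk).** Suppose the power inequalities in (6) hold only up to an error $\kappa h^3$, with $\kappa\le U$. Then Theorem 4(a) holds with $\mathcal E+\kappa$ in place of $\mathcal E$.

To see this, write $u=u'+u''$, where $u'$ obeys (6) and $|u''_j|\le\kappa h^3$. The point-source temperature generated by $u''$ is bounded by $\kappa h^3\sum_j|x-z_j|^{-1}$. Its $L^2(\Omega)$ norm and its means over the sensor balls are $O(\kappa)$. Apply Steps 2 and 3 to $u'$ with the tolerance $\eta'+C\kappa$.
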